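\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathfrak X}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On bulk universality for Young diagrams associated with dependent random words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The rows of the RSK Young diagram of a random word with dependent letters are shown to follow the discrete sine process, at almost every location and for almost every word length. This holds for all stationary ergodic sequences with a continuous marginal and a finite information rate. It also holds for inhomogeneous Markov words of length $n$ whose letters have probability $O(n^{-1/2})$ and whose transition probabilities are comparable to the stationary law. The proof rests on an entropy criterion for the sine process and on an exact commutation property of Schensted insertion.
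\end{abstract}

\section{Introduction}

Let $W=W_1W_2\cdots W_n$ be a word with real letters. The Robinson--Schensted--Knuth (RSK) correspondence \cite{Fu} assigns to $W$ an insertion tableau and a standard recording tableau, with a common shape $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$. By Greene's theorem \cite{Gr},
$$G_k(W):=\lambda_1+\cdots+\lambda_k$$
is the largest total length of $k$ disjoint weakly increasing subsequences of $W$.

For iid letters, the rows of $\lambda$ behave like eigenvalues of the Gaussian Unitary Ensemble (GUE). On a fixed alphabet, this was shown by Tracy and Widom \cite{TW} and Johansson \cite{Jo} for uniform letters, and by Its, Tracy and Widom \cite{ITW} and Houdr\'e and Xu \cite{HX} for inhomogeneous ones. On large alphabets there are two local regimes. The longest rows have Tracy--Widom fluctuations (\cite{BDJ}, \cite{BOO}, \cite{Jo}, \cite{BH}). In the bulk, the point configuration
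$$\X(\lambda)=\{\lambda_i-i:\ i\ge1\}\subset\Z$$
converges to the {\it discrete sine process} (\cite{BOO}, \cite{Jo}, \cite{BO}). This process, at density $\rho\in[0,1]$, contains a finite set $A\subset\Z$ with probability
$$S_A(\rho)=\det\left[\frac{\sin \pi\rho(x-y)}{\pi(x-y)}\right]_{x,y\in A},$$
the diagonal entries being $\rho$. The proofs of these bulk limits start from determinantal formulas, which are lost when the letters are dependent.

Kuperberg \cite{Ku} asked whether random matrix behavior survives dependence, and conjectured that it does for cyclic Markov chains. On a fixed alphabet it generally does not. Houdr\'e and Litherland \cite{HL} identified the limit as a functional of correlated Brownian motions, and Houdr\'e and Kidonakis \cite{HK} recently gave chains for which it is not the spectrum of any centered Gaussian Hermitian matrix. As for random matrices, one should therefore look for universality in the local statistics of large systems. For conjugation invariant permutations, universality of the longest rows and of the limit shape is studied in \cite{Ka} and \cite{Du}. Such results tolerate errors of many boxes. In the bulk, an error of one box per row can destroy the statistics, and we know of no earlier bulk limit for general Markov words.

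We prove that the sine process is universal. For example, let $X_1,X_2,\dots$ be stationary and ergodic, with a continuous marginal and a finite information rate, and let $\lambda^n$ be the shape of $X_1\cdots X_n$. Then, as $n\to\infty$ outside a set of integers of density zero,
$$\frac1{\sqrt n}\sum_{|x|<2\sqrt n}\left|\PP\big(x+A\subset\X(\lambda^n)\big)-S_A\Big(\frac1\pi\arccos\frac{x}{2\sqrt n}\Big)\right|\longrightarrow0$$
for every finite $A\subset\Z$. The dependence need not be weak, and no mixing rate is required. The main result, Theorem~\ref{main}, also covers inhomogeneous Markov words on growing alphabets. Its conclusion is averaged over the word length, and under its hypotheses this averaging cannot be removed.

The paper is arranged as follows. In Section 2, we show that a random standard tableau with nearly maximal entropy has sine statistics. In Section 3, we show that most neighboring letters of a dependent word commute exactly under insertion. This lets us remove almost all the dependence without changing the insertion tableau. Section 4 combines the two results, and the Appendix verifies the hypothesis for stationary sequences and for Markov words.

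\section{Entropy and the Discrete Sine Process}

Below, $H$ is Shannon entropy, $f^\lambda$ is the number of standard tableaux of shape $\lambda$, and the content $c(\Box)$ of a box is its column index minus its row index. Adding a box of content $c$ moves a point of $\X(\lambda)$ from $c-1$ to $c$. Let $a$ and $b$ run over the contents of the addable and of the removable boxes of $\lambda$. These interlace, and Kerov's function \cite{Ke} satisfies
\begin{equation}\label{kerov}
F_\lambda(z):=\frac{\prod_a(z-a)}{\prod_b(z-b)}
=z\prod_{\Box\in\lambda}\Big(1-\frac1{(z-c(\Box))^2}\Big)
=z-\int\frac{\sigma_\lambda(db)}{z-b},
\end{equation}
where $\sigma_\lambda$ is a positive measure of mass $|\lambda|$. In the upper half-plane, $\pi^{-1}\arg F_\lambda$ is the Poisson integral of $u\mapsto{\bf 1}\{\lfloor u\rfloor\in\X(\lambda)\}$.

For each $n$, let $T_n$ be a random standard tableau with $n$ boxes, viewed as a chain $\emptyset=\lambda^0\subset\lambda^1\subset\cdots\subset\lambda^n$. We say that $(T_n)$ has a {\it limit profile} if, for each $s\in(0,1]$, the measure
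$$\frac1n\sum_{\Box\in\lambda^{\lceil sn\rceil}}\delta_{c(\Box)/\sqrt n}$$
converges weakly, in probability, to a nonrandom measure $m_s$, and all the $m_s$ are supported in one interval $[-M,M]$. In that case, let
$$F_s(z)=z\exp\Big(-\int\frac{m_s(du)}{(z-u)^2}\Big).$$
By (\ref{kerov}), for $t=\lceil sn\rceil$ or $t=\lceil sn\rceil-1$, and for each $\eps>0$,
\begin{equation}\label{unif}
\sup_{{\rm Im}\,z\ge\eps}\left|\log\frac{F_{\lambda^t}(z\sqrt n)}{\sqrt n\,F_s(z)}\right|\longrightarrow0
\end{equation}
in probability, and the left side is $O(\eps^{-2})$ for large $n$. Writing $\Pi_\eps$ for the Poisson kernel, we obtain in the limit
\begin{equation}\label{herg}
F_s(z)=z-\int\frac{\sigma_s(db)}{z-b},\qquad \arg F_s(u+i\eps)=\pi\,\big(\Pi_\eps*\rho(s,\cdot)\big)(u).
\end{equation}
Here $\sigma_s$ is a positive measure of mass at most $s$, and $\rho(s,\cdot)$ is the weak-$*$ limit of $u\mapsto\PP(\lfloor u\sqrt n\rfloor\in\X(\lambda^{\lceil sn\rceil}))$. Outside $[-M,M]$, $\rho$ equals $0$ or $1$.

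\begin{theo}\label{criterion}
Let $(T_n)$ have a limit profile, and assume that
\begin{equation}\label{maxent}
H(T_n\mid\lambda^n)\ge\E\log f^{\lambda^n}-o(n).
\end{equation}
Then, for every finite $A\subset\Z$ and every $R>0$,
\begin{equation}\label{sine}
\int_0^1\!\!\int_{-R}^R\Big|\PP\big(\lfloor u\sqrt n\rfloor+A\subset\X(\lambda^{\lceil sn\rceil})\big)-S_A(\rho(s,u))\Big|\,du\,ds\longrightarrow0.
\end{equation}
\end{theo}

\pf We regard the square root of the law of the shape as a fermionic wave function, and show that it is locally a ground state of free fermions. It suffices to prove (\ref{sine}) along a further subsequence of any given subsequence.

\medskip\noindent{\it Step 1: two-point functions.} Consider the infinite wedge space \cite{Ok}, with its creation and annihilation operators $a_x^*,a_x$, $x\in\Z$. Let $e_\lambda$ be the basis vector with occupied sites $\X(\lambda)$. Then $a_c^*a_{c-1}e_\lambda=e_{\lambda+\Box}$ if $\lambda$ has an addable box $\Box$ of content $c$, and $a_c^*a_{c-1}e_\lambda=0$ otherwise.

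Let $\nu_t$ be the law of $\lambda^t$. Cut $\{1,\dots,n\}$ into intervals $I$ with lengths of order $n^{1/4}$, and form the unit vectors
$$\psi_I=|I|^{-1/2}\sum_{t\in I}\sum_\lambda\sqrt{\nu_t(\lambda)}\,e_\lambda .$$
The matrix $\big(\langle\psi_I,a_x^*a_y\psi_I\rangle\big)_{x,y\in\Z}$ is real and symmetric, and it lies between $0$ and the identity. For $j\in\Z$, set
$$\Gamma^n_j(s,u)=\langle\psi_I,a_x^*a_{x-j}\psi_I\rangle,\qquad x=\lfloor u\sqrt n\rfloor,\quad I\ni\lceil sn\rceil.$$
Along a subsequence, each $\Gamma_j^n$ has a weak-$*$ limit $\Gamma_j$ in $L^\infty([0,1]\times\R)$. Since
\begin{equation}\label{slow}
\sum_{x\in\Z}\big|{\bf 1}\{x+A\subset\X(\lambda^t)\}-{\bf 1}\{x+A\subset\X(\lambda^{t'})\}\big|\le2|A|\,|t-t'|,
\end{equation}
we have $\Gamma_0=\rho$. Shifts of $u$ by $O(n^{-1/2})$ do not affect weak limits. So, for almost every $(s,u)$, the Toeplitz matrix $(\Gamma_{i-j}(s,u))_{i,j}$ lies between $0$ and the identity, that is,
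$$\Gamma_j(s,u)=\frac1{2\pi}\int_{-\pi}^\pi g_{s,u}(\theta)\cos j\theta\,d\theta,\qquad0\le g_{s,u}\le1.$$
Given $\Gamma_0=\rho$, the coefficient $\Gamma_1$ is largest exactly when $g_{s,u}$ is the indicator of $[-\pi\rho,\pi\rho]$. Hence
\begin{equation}\label{defect}
\delta:=\frac{\sin\pi\rho}{\pi}-\Gamma_1\ge0,
\end{equation}
and, where $\delta=0$, the matrix $(\Gamma_{i-j})$ is the sine kernel of density $\rho$. In the next two steps we show that $\delta=0$ almost everywhere.

\medskip\noindent{\it Step 2: a lower bound from the entropy.} Let $c_t$ be the content of $\lambda^t/\lambda^{t-1}$, and let
$$h_t=H(\lambda^{t-1},\lambda^t)-\tfrac12H(\lambda^{t-1})-\tfrac12H(\lambda^t),\qquad
\gamma_t(c)=\sum\sqrt{\nu_{t-1}(\lambda)\nu_t(\lambda+\Box)},$$
the last sum being over the $\lambda$ having an addable box $\Box$ of content $c$. Then
\begin{equation}\label{chain}
\sum_{t=1}^nh_t=\sum_{t=1}^nH(\lambda^t\mid\lambda^{t-1})-\tfrac12H(\lambda^n)\ge H(T_n)-\tfrac12H(\lambda^n)\ge H(T_n\mid\lambda^n).
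\end{equation}
If $q_t$ is the law of $(\lambda^{t-1},\lambda^t)$, then $h_t=\sum q_t\log(\sqrt{\nu_{t-1}\nu_t}/q_t)$. By Jensen's inequality, for every positive function $w$,
\begin{equation}\label{jensen}
h_t+\E\log w(c_t)\le\log\sum_c\gamma_t(c)w(c).
\end{equation}

The hook formula tells us which $w$ to use. For $y>0$, let $\Lambda_y(\lambda)$ be the product of $|h+iy|$ over the hook lengths $h$ of $\lambda$. These lengths are the differences $x-x'>0$ with $x\in\X(\lambda)$ and $x'\notin\X(\lambda)$. When a point moves from $c-1$ to $c$, a hook of length $1$ appears. The other changes telescope along the runs of vacant sites to the left and of occupied sites to the right, giving
$$\frac{\Lambda_y(\lambda+\Box)}{\Lambda_y(\lambda)}=|1+iy|\,\frac{\prod_{a\ne c}|c-a+iy|}{\prod_b|c-b+iy|}=\frac{|1+iy|}{y}\,|F_\lambda(c+iy)|.$$
Fix $\eps>0$ and take $y=2\eps\sqrt n$. The hook formula gives $f^{\lambda^n}\ge n!/\Lambda_y(\lambda^n)$, so
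$$\log f^{\lambda^n}\ge\sum_{t=1}^n\log\frac{t}{|F_{\lambda^{t-1}}(c_t+iy)|}-O(1).$$
Let $w_s(u)=|F_s(u+2i\eps)|$. By (\ref{unif}),
$$\frac1n\E\log f^{\lambda^n}\ge\int_0^1\Big(\log(s\sqrt n)-\E\log w_s(c_{\lceil sn\rceil}/\sqrt n)\Big)ds-o(1).$$
Together with (\ref{maxent}), (\ref{chain}) and (\ref{jensen}), this yields
\begin{equation}\label{lown}
\int_0^1\log\frac{B^n(s)}s\,ds\ge-o(1),\qquad B^n(s):=\frac1{\sqrt n}\sum_c\gamma_{\lceil sn\rceil}(c)\,w_s(c/\sqrt n).
\end{equation}

The terms with $|c|>2M\sqrt n$ contribute $o(1)$ to $B^n(s)$, uniformly in $s$. Indeed, for these terms $w_s(c/\sqrt n)/\sqrt n=O(|c|/n)$. Also, $2\gamma_t(c)$ is at most the probability that $c$ is an addable content of $\lambda^{t-1}$, plus the probability that it is a removable content of $\lambda^t$. An addable or removable box of content $c>2M\sqrt n$ has at least $c/2-1$ boxes of content larger than $M\sqrt n$ in its row, and similarly for columns when $c<0$. The contribution is therefore
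$$O(n^{-1})\,\E\,\#\{\Box\in\lambda^n:\ |c(\Box)|>M\sqrt n\}=o(1).$$

The average of $\gamma_t(x)$ over $t\in I$ is $\langle\psi_I,a_x^*a_{x-1}\psi_I\rangle+O(1/|I|)$. So the uniformly bounded functions $B^n$ converge weakly to
$$B_\eps(s):=\int_{-M}^M\Gamma_1(s,u)\,|F_s(u+2i\eps)|\,du,$$
where we used that $\Gamma_1=0$ when $\rho\in\{0,1\}$. By (\ref{lown}) and the concavity of the logarithm,
\begin{equation}\label{low}
\int_0^1\log\frac{B_\eps(s)}s\,ds\ge0.
\end{equation}

\medskip\noindent{\it Step 3: a matching upper bound.} Let $N=\eps^{-1/2}$ and $\Phi(z)=F_s(z)N^2/(z+iN)^2$. This function is bounded and analytic on ${\rm Im}\,z\ge\eps$, so $|\Phi(\cdot+2i\eps)|\le\Pi_\eps*|\Phi(\cdot+i\eps)|$. By (\ref{herg}) and the concavity of the sine on $[0,\pi]$, we also have $\Pi_\eps*\sin\pi\rho\le\sin\arg F_s(\cdot+i\eps)$. Therefore
\begin{align*}
\int_\R|\Phi(u+2i\eps)|\sin\pi\rho(s,u)\,du
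&\le\int_\R|\Phi(u+i\eps)|\sin\arg F_s(u+i\eps)\,du\\
&=\int_\R\frac{N^2\,{\rm Im}\,F_s(u+i\eps)}{|u+i\eps+iN|^2}\,du\le\pi(\eps N+s),
\end{align*}
the last inequality coming from the first formula in (\ref{herg}). As $\eps\to0$, the ratio $|F_s/\Phi|$ tends to $1$ uniformly on $[-M,M]+2i\eps$. Hence, uniformly in $s$,
$$B_\eps(s)\le s+o(1)-\int_{-M}^M\delta(s,u)\,|F_s(u+2i\eps)|\,du.$$
Since $F_s$ maps the upper half-plane into itself, its boundary values exist and are nonzero almost everywhere. By Fatou's lemma, $\limsup_{\eps\to0}B_\eps(s)\le s$, with strict inequality unless $\delta(s,\cdot)=0$ almost everywhere. For small $\eps$, the integrand in (\ref{low}) is at most $\log(2/s)$. A second use of Fatou's lemma shows that $\delta=0$ almost everywhere.

\medskip\noindent{\it Step 4: higher correlations.} A symmetric matrix between $0$ and the identity dominates its square, so $\sum_j(\Gamma^n_j)^2\le\Gamma_0^n$. The sine kernel is a projection, so $\sum_j\Gamma_j^2=\Gamma_0$. Thus no norm is lost in the weak limit, and $\Gamma_j^n\to\Gamma_j$ strongly in $L^2_{loc}$. This remains true after a shift of $u$ by $O(n^{-1/2})$. Along a further subsequence, for almost every $(s,u)$ and all $i,j\in\Z$,
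$$\langle\psi_I,a^*_{x+i}a_{x+j}\psi_I\rangle\longrightarrow K(i,j),\qquad x=\lfloor u\sqrt n\rfloor,\quad I\ni\lceil sn\rceil,$$
where $K$ is the sine kernel of density $\rho(s,u)$.

Fix such a point $(s,u)$. The vectors $\psi_I$, translated by $-x$, define states on the algebra generated by the $a_j$ and $a_j^*$. Let $\omega$ be a weak-$*$ limit point of these states, and let $\Omega$ be the cyclic vector of its GNS representation. For real $v\in\ell^2(\Z)$ and $a(v)=\sum_jv_ja_j$,
$$\|a(v)\Omega\|^2=\langle v,Kv\rangle,\qquad\|a(v)^*\Omega\|^2=\langle v,(1-K)v\rangle.$$
Since $K$ is a projection, each $a_j$ is the sum of an operator which annihilates $\Omega$ and of one whose adjoint does. The anticommutation relations then give Wick's formula
$$\omega\Big(\prod_{j\in A}a_j^*a_j\Big)=\det[K(i,j)]_{i,j\in A}=S_A(\rho(s,u)).$$
Finally, $\langle\psi_I,\prod_{j\in A}a^*_{x+j}a_{x+j}\psi_I\rangle$ is the average over $t\in I$ of $\PP(x+A\subset\X(\lambda^t))$. Bounded convergence and (\ref{slow}) give (\ref{sine}). \epf

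\begin{remk}\rm
That maximal entropy should determine local statistics is familiar from random surfaces \cite{Sh}. For uniform tableaux, a variational principle is proved in \cite{Su}, and local limits are obtained by determinantal methods in \cite{BBFM}. Passing from an entropy bound to a quadratic form in the square root of the law is in the spirit of Guo, Papanicolaou and Varadhan \cite{GPV}. What matters for us is that Theorem~\ref{criterion} allows an arbitrary entropy loss of size $o(n)$.
\end{remk}

\section{Schensted Insertion and Dependent Words}

From now on, for each $n$, $W=W_1\cdots W_n$ is a random word and $\mu_n$ is a probability measure on $\R$. The measure may be discrete or continuous, but we assume that
\begin{equation}\label{atoms}
\max_{x\in\R}\mu_n(\{x\})=O(n^{-1/2}).
\end{equation}
Cut $\{1,\dots,n\}$ into consecutive {\it windows} of length $r$, the last one possibly shorter. Let $W^{(r)}$ be obtained from $W$ by permuting the letters of each window uniformly and independently. With $D(\cdot\,\|\,\cdot)$ denoting relative entropy, our only assumption on the dependence is
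\begin{equation}\label{H}
\inf_{r\ge1}\ \limsup_{n\to\infty}\ \frac1n\,D\big(W^{(r)}\,\big\|\,\mu_n^{\otimes n}\big)=0.
\end{equation}
The word $W$ itself will typically have relative entropy of order $n$. The aim of this section is to show that almost all the windows can be shuffled with no effect at all on the insertion tableau.

It is convenient to break ties. Let $U_i=\mu_n((-\infty,W_i))+\xi_i\,\mu_n(\{W_i\})$, where the $\xi_i$ are independent uniform variables on $[0,1]$. Then $W_i=\varphi_n(U_i)$, with $\varphi_n$ the quantile function of $\mu_n$. The word $U$ satisfies (\ref{H}) with respect to Lebesgue measure on $[0,1]^n$, and we write $D(\cdot)$ for entropy relative to that measure. For large $n$, the letters of $U$ are almost surely distinct. We shall often use Marton's inequality \cite{Ma}: a word of length $n$ with relative entropy $D$ with respect to a product measure can be coupled with a sample from that measure so that, on average, they differ in at most $\sqrt{nD/2}$ places.

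We begin with two deterministic lemmas, in which all letters are distinct. Let $P(w)$ be the insertion tableau of $w$, and let $b(P,x)$ be the box created when $x$ is inserted into $P$. The row of $b(P,x)$ is a nonincreasing function of $x$.

\begin{lem}\label{commute}
If the boxes $b(P,x_1),\dots,b(P,x_r)$ are distinct, then the tableau obtained by inserting $x_1,\dots,x_r$ into $P$ does not depend on the order of the insertions.
\end{lem}

\pf Two bumping routes in $P$ which share a box coincide from there on. So the $r$ routes are disjoint. Consider a row $y_1<y_2<\cdots$ reached by two of them, with incoming letters $z$ and $z'$ going to positions $i<i'$. Then
$$y_{i-1}<z<y_i\le y_{i'-1}<z'<y_{i'},$$
where $y_0=-\infty$ and an empty position counts as $+\infty$. Replacing $y_i$ by $z$ changes neither the position of $z'$ nor the letter it bumps, and conversely. Hence each insertion leaves the other routes, and the letters on them, unchanged. \epf

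Given $k$, say that $w$ {\it absorbs} $x$ if $G_k(wx)=G_k(w)+1$, that is, if $b(P(w),x)$ lies in the first $k$ rows. The proof of the next lemma uses a lattice structure of the kind found by Greene and Kleitman \cite{GK}.

\begin{lem}\label{super}
Let $x>y$, let $w$ and $v$ be words, and let $v'$ be the subword of $v$ formed by the letters larger than $y$. If $wv'$ absorbs $x$, then so does $wv$.
\end{lem}

\pf For two positions of a word, write $j\prec i$ if $j$ comes later than $i$ and carries a smaller letter. The increasing subsequences are the antichains of this order. A {\it labeling} assigns to each position integers $0\le p_i\le q_i\le\min(p_i+1,k)$, with $q_j\le p_i$ whenever $j\prec i$. Its value is $\sum_i(q_i-p_i)$.

The maximal value is $G_k$. Indeed, the sets $\{i:(p_i,q_i)=(h-1,h)\}$, $1\le h\le k$, are antichains. Conversely, given a union $C$ of $k$ antichains, take for $p_i$ and $q_i$ the lengths of the longest chains in $C\cap\{j\prec i\}$ and $C\cap\{j\preceq i\}$. This labeling has value $|C|$.

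In the word $wvx$, the set $L$ of positions of $v$ not in $v'$ is downward closed, and so is the last position. Optimal labelings of $wv$ and of $wv'x$ therefore extend by $(0,0)$ to labelings of $wvx$. Their coordinatewise maximum and minimum are again labelings, with the same total value. The minimum vanishes on $L$ and at the last position. Thus
$$G_k(wvx)+G_k(wv')\ge G_k(wv)+G_k(wv'x),$$
which proves the lemma. \epf

We need two known facts about iid uniform letters. First, the shape of $t$ such letters, scaled by $t^{-1/2}$, converges in probability to the region bounded by the Logan--Shepp--Vershik--Kerov curve (\cite{LS}, \cite{VK}). Let $u_y$ be the $y$-quantile of the semicircle law on $[-2,2]$, and let $\alpha(y)$ be the row coordinate of the point of the curve with content $u_y$. The function $\alpha$ is strictly decreasing, and the column coordinate of that point is $\alpha(1-y)$.

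The second fact is due to Romik and \'Sniady \cite[Section 4]{RS}. After the first $t$ letters, insert $N$ further independent uniform letters in increasing order, where $N\to\infty$ and $N=o(\sqrt t)$. Then the empirical law of the contents of the $N$ new boxes, divided by $\sqrt t$, converges in probability to the semicircle law. By transposition, the same holds for decreasing order.

For a word $v$, let $v[t,t',y]$ consist of $v_1\cdots v_t$, followed by those letters of $v_{t+1}\cdots v_{t'}$ which exceed $y$. Let
$$\Delta_k(v;t,t',y)=\#\{t<j\le t':v_j>y\}-\big(G_k(v[t,t',y])-G_k(v_1\cdots v_t)\big).$$
This is the number of these additional letters which are not absorbed when $v[t,t',y]$ is read from left to right.

\begin{lem}\label{iid}
Let $V'$ have iid uniform letters, let $0<y<y'<1$, and let $k=\lfloor\alpha(y)\sqrt t\rfloor$. Then
$$\lim_{\theta\to0}\ \limsup_{t\to\infty}\ \max_{t\le t'\le(1+\theta)t}\PP\big(\Delta_k(V';t,t',y')>0\big)=0.$$
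\end{lem}

\pf It suffices to show that the probability tends to $0$ whenever $t'-t=o(t)$. Choose $N$ with $N=o(\sqrt t)$ and $\sqrt{t'-t+1}=o(N)$. To $w=V_1'\cdots V_t'$ append $N$ auxiliary independent uniform letters, sorted as $x_1>\cdots>x_N$. They create boxes in rows of strictly increasing index. By the two facts above, with probability tending to one, the first $j=(1-y-o(1))N$ of these boxes lie in the first $k$ rows. Then $G_k(wx_1\cdots x_j)=G_k(w)+j$.

An optimal family of $k$ increasing subsequences of $wx_1\cdots x_j$ must therefore use all of $x_1,\dots,x_j$, as last letters of distinct subsequences. With probability tending to one, at least $(y'-y)N/2$ of them are smaller than $y'$. Deleting $x_1,\dots,x_j$ gives an optimal family for $w$ in which at least $(y'-y)N/2$ subsequences are empty or end below $y'$.

The longest decreasing subsequence of $V'_{t+1}\cdots V'_{t'}$ has expected length $O(\sqrt{t'-t})=o(N)$. So, with probability tending to one, the letters of this word exceeding $y'$ split into fewer than $(y'-y)N/2$ increasing subsequences. All of these can be appended to the family. \epf

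We return to the dependent word. Let $\ell=\ell_n\to\infty$ with $\ell=o(n)$, and cut $U$ into consecutive {\it blocks} of length $\ell$. Let $V=V_1\cdots V_\ell$ be a complete block chosen uniformly at random.

\begin{lem}\label{compare}
\begin{itemize}
\item[(i)] $V$ can be coupled with a word $V'$ of $\ell$ iid uniform letters so that, uniformly in $k\le2\sqrt\ell$, $t\le t'\le\ell$ and $y$,
$$\E\big|G_k(V[t,t',y])-G_k(V'[t,t',y])\big|=o(\ell).$$
The lengths of these two words also differ by $o(\ell)$ in mean.
\item[(ii)] Let $J\subset[0,1]$ be an interval of positive length. The expected proportion of $j\le\ell-R$ for which none of $V_{j+1},\dots,V_{j+R}$ lies in $J$ tends to $0$ as $n\to\infty$ and then $R\to\infty$.
\end{itemize}
\end{lem}

\pf (i) By (\ref{H}), there are $r=r_n\le\ell^{1/8}$ with $D(U^{(r)})=o(n)$. Marton's inequality couples $U$ with an iid word $U'$ so that, up to $o(n)$ exceptions on average, each letter of either word appears in the same window of the other. Let $V'$ be the block of $U'$ corresponding to $V$, and let $\eta=\ell^{-1/4}$.

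Take $k$ disjoint increasing subsequences of $V[t,t',y]$. Discard the exceptional letters, and the at most $3r$ letters whose windows straddle the start of the block, the position $t$, or the position $t'$. Discard also each letter which is within $\eta$ of another letter in the same window of $U'$. On average there are at most $2r\eta\ell$ of these in the block. Now a letter which lies in the same window as its predecessor in a subsequence exceeds it by at least $\eta$. There are at most $k/\eta$ such letters, and we discard them too.

Each remaining subsequence has at most one letter per window, so it is also an increasing subsequence of $V'[t,t',y]$. The expected loss is $o(\ell)$. The same argument applies with $V$ and $V'$ exchanged, and the claim about lengths follows from the first two discards.

(ii) Given $\eps>0$, use the same coupling with a fixed $r$, chosen so that $U^{(r)}$ and $U'$ differ on average in at most $\eps n$ places. With probability tending to one as $R\to\infty$, the windows contained in a given stretch of length $R$ carry at least $R|J|/2$ letters of $U'$ in $J$. If $U$ has no letter in $J$ on that stretch, then the stretch contains at least $R|J|/2$ discrepancies. Averaged over the stretches, this has probability at most $2\eps/|J|+o(1)$. \epf

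\begin{lem}\label{separate}
Let $P_j=P(V_1\cdots V_j)$. For all $0<x<x'<1$,
$$\frac1\ell\sum_{j<\ell}\PP\big(b(P_j,x)=b(P_j,x')\big)\longrightarrow0.$$
\end{lem}

\pf We first prove that, for $0<y<z<1$,
\begin{equation}\label{row}
\frac1\ell\sum_{j<\ell}\PP\big(\mbox{the row index of }b(P_j,z)\mbox{ exceeds }\alpha(y)\sqrt j\big)\longrightarrow0.
\end{equation}
Fix $y'\in(y,z)$, a small $\beta>0$, and large integers $R$ and $L$. Cut $[\beta\ell,\ell)$ into $L$ intervals of nearly equal lengths. Let $[t,t')$ be one of them, let $k=\lfloor\alpha(y)\sqrt t\rfloor$, and let $w_j=V[t,j,y']$ for $t\le j\le t'$. Call $j\in(t,t']$ a {\it failure} if $V_j>y'$ and $w_{j-1}$ does not absorb $V_j$. The number of failures is $\Delta_k(V;t,t',y')$. By Lemmas \ref{iid} and \ref{compare}(i), the expected number of failures in all $L$ intervals is at most $(\eps_L+o(1))\ell$, where $\eps_L\to0$ as $L\to\infty$ with $\beta$ fixed.

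Suppose that the event in (\ref{row}) occurs for some $j\in[t,t'-R]$. Then $V_1\cdots V_j$ does not absorb $z$, and by Lemma~\ref{super} neither does $w_j$. This persists until the next failure. Indeed, if $w$ absorbs a letter $v$ and $wv$ absorbs $z$, then $G_k(wz)\ge G_k(wvz)-1=G_k(w)+1$, so $w$ already absorbed $z$. While it persists, any letter in $(y',z)$ produces a failure. Thus either $(j,j+R]$ contains a failure, or none of $V_{j+1},\dots,V_{j+R}$ lies in $(y',z)$.

The left side of (\ref{row}) is therefore at most $\beta+R\eps_L+o(1)$, plus the proportion in Lemma~\ref{compare}(ii) for $J=(y',z)$. Letting $n\to\infty$, $L\to\infty$, $R\to\infty$ and $\beta\to0$, in this order, proves (\ref{row}).

Now choose $x<y_1<y_2<x'$. The word $1-U$ also satisfies (\ref{H}), and complementing the letters transposes all shapes. Apply (\ref{row}) to $U$ with the pair $(y_2,x')$, and to $1-U$ with the pair $(1-y_1,1-x)$. Outside events of vanishing average probability, a common box $b(P_j,x)=b(P_j,x')$ has row index at most $\alpha(y_2)\sqrt j$ and column index at most $\alpha(1-y_1)\sqrt j$. The point $(\alpha(y_2),\alpha(1-y_1))$ is strictly inside the limit shape. By Lemma~\ref{compare}(i) and the concavity of $k\mapsto G_k$, the shape of $P_j$ has the same limit as for iid letters, uniformly for $j\ge\beta\ell$. So, with probability tending to one, such a box already belongs to $P_j$, which is impossible. \epf

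\begin{theo}\label{forget}
Assume (\ref{atoms}) and (\ref{H}). There are integers $\ell_n=O(\log n)$ and random words $Y=Y_1\cdots Y_n$, coupled with $W$, such that:
\begin{itemize}
\item[(i)] $D(Y\,\|\,\mu_n^{\otimes n})=o(n)$;
\item[(ii)] $P(Y_1\cdots Y_t)=P(W_1\cdots W_t)$ whenever $t$ is a multiple of $\ell_n$, and for $t=n$.
\end{itemize}
\end{theo}

\pf Fix $\eps>0$, and fix $r$ with $D(U^{(r)})\le\eps n$ for large $n$. Use windows of length $r$ and blocks of length $\ell=r\lfloor\sqrt{\log n}\rfloor$. Call a window {\it good} if it satisfies two conditions. First, it lies in a complete block on which the letters of $W$ are distinct. Second, its letters in $U$ satisfy the hypothesis of Lemma~\ref{commute}, where $P$ is the insertion tableau of the part of that block of $U$ preceding the window.

We claim that the expected number of bad windows is $o(n)$. Recall that if $B$ events are independent under a reference measure, each with probability at most $\beta$, then under a law of relative entropy $D$ their probabilities sum to at most
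\begin{equation}\label{rare}
\frac{D+B\log2}{\log(1/\beta)}.
\end{equation}
This is the entropy inequality applied to $\log(1/\beta)$ times the number of events which occur. We use it twice for $U^{(r)}$, with events that are unaffected by the shuffling.

By (\ref{atoms}) and (\ref{rare}), the expected number of blocks in which $W$ has a tie is $O(n/\log n)$. These blocks contain $o(n)$ windows. Next, for large $K$, the expected number of windows having two letters of $U$ within $2/K$ of each other is $O(n/\log K)$. In any other window, two points of the grid $\{1/K,\dots,(K-1)/K\}$ lie between any two letters. By monotonicity, such a window satisfies the second condition as soon as the boxes $b(P,i/K)$, $0<i<K$, are distinct. By Lemma~\ref{separate}, this fails for $o(n)$ windows on average. Letting $K\to\infty$ proves the claim.

Let $\tilde U$ be obtained from $U$ by shuffling the good windows uniformly and independently, and let $Y_i=\varphi_n(\tilde U_i)$. By Lemma~\ref{commute} and induction along each block, corresponding blocks of $U$ and $\tilde U$ have the same insertion tableau. On each block that was modified, $\varphi_n$ is strictly increasing on the letters, so the same holds for the blocks of $W$ and $Y$. Equality of insertion tableaux is preserved by concatenation \cite{Fu}, and (ii) follows.

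The unordered contents of the windows are the same for $\tilde U$ and $U^{(r)}$, and their relative entropy is $D(U^{(r)})$. Given these contents, the orders within the windows of $\tilde U$ have entropy at least $\E\,\#\{\mbox{good windows}\}\log r!$, since this is their entropy given all of $U$. By the chain rule,
$$D(Y\,\|\,\mu_n^{\otimes n})\le D(\tilde U)\le D(U^{(r)})+\E\,\#\{\mbox{bad windows}\}\log r!\le\eps n+o(n).$$
Letting $\eps$ tend to $0$ slowly enough with $n$ gives (i), with $r\le\sqrt{\log n}$. \epf

\begin{remk}\rm
For iid letters, Lemma~\ref{separate} follows from the asymptotic determinism of insertion of Romik and \'Sniady \cite[Theorem 5.1]{RS}. Lemma~\ref{super} is what carries it over to dependent letters: it bounds the number of misplaced insertions by a difference of Greene invariants, which only has to be known up to $o(\ell)$.
\end{remk}

\section{Bulk Universality}

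Let $\kappa_n$ be the law of $\sqrt n\,\mu_n(\{X\})$, where $X$ has law $\mu_n$. For a finite alphabet with probabilities $p_1,\dots,p_m$, this is $\sum_jp_j\delta_{p_j\sqrt n}$. By (\ref{atoms}), the $\kappa_n$ are supported in a fixed compact set. We assume that $\kappa_n\to\kappa$ weakly, which is always true along a subsequence.

For iid letters, the law of the shape is that of the character of the symmetric group which is multiplicative over cycles and equals $\sum_x\mu_n(\{x\})^j$ on a cycle of length $j\ge2$ \cite{KV}. Biane's concentration theorem \cite[Theorem 1 and Section 3]{Bi} applies to this character. It shows that the shape of $\lceil sn\rceil$ iid letters, scaled by $n^{-1/2}$, converges in probability to a bounded region of area $s$, whose transition measure is centered and has free cumulants $R_{j+1}=s^j\int a^{j-1}\kappa(da)$, $j\ge1$. In the notation of Section 2, $1/F_s$ is the Cauchy transform of this measure, so that
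\begin{equation}\label{density}
z=F_s(z)+s\int\frac{\kappa(da)}{F_s(z)-sa},\qquad\rho(s,u)=\frac1\pi\arg F_s(u+i0).
\end{equation}
For continuous letters $\kappa=\delta_0$, and $\rho(s,u)=\rho_0(u/\sqrt s)$. Here $\rho_0(u)=\pi^{-1}\arccos(u/2)$ on $[-2,2]$, extended by $1$ to the left and by $0$ to the right.

\begin{theo}\label{main}
Assume (\ref{atoms}), (\ref{H}) and $\kappa_n\to\kappa$. Let $\lambda^t$ be the RSK shape of $W_1\cdots W_t$, and let $\rho$ be given by (\ref{density}). Then, for every finite $A\subset\Z$ and every $R>0$,
$$\lim_{n\to\infty}\int_0^1\!\!\int_{-R}^R\Big|\PP\big(\lfloor u\sqrt n\rfloor+A\subset\X(\lambda^{\lceil sn\rceil})\big)-S_A(\rho(s,u))\Big|\,du\,ds=0.$$
If the $\mu_n$ have no atoms, the same holds when $\lambda^t$ is the diagram occupied by the $t$ smallest entries of the insertion tableau of $W$.
\end{theo}

\pf Let $Y$ be as in Theorem~\ref{forget}, and let $T_n$ be its recording tableau, of shape $\lambda$. For iid letters, the recording tableau is uniform given its shape. Hence $\E\log f^\lambda-H(T_n\mid\lambda)$ is a conditional relative entropy. It is at most $D(Y\,\|\,\mu_n^{\otimes n})=o(n)$, which gives (\ref{maxent}).

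By Marton's inequality, $Y$ can be coupled with an iid word from which it differs in $o(n)$ places on average. Changing one letter changes each $G_k$ by at most one. So, for each $s$, the concave functions obtained by interpolating $k/\sqrt n\mapsto G_k(Y_1\cdots Y_{\lceil sn\rceil})/n$ have the same limit in probability as for iid letters. Their derivatives, which are the scaled row lengths, then converge almost everywhere, and in $L^1$ since the areas converge. Thus $(T_n)$ has the limit profile described by (\ref{density}), and Theorem~\ref{criterion} applies to it. The prefixes of $Y$ and $W$ have the same shapes at all multiples of $\ell_n=o(\sqrt n)$, so (\ref{slow}) transfers the conclusion to $W$.

For the last statement, take for $T_n$ the standardization of $P(Y)=P(W)$. For iid continuous letters, this tableau has the same law as the recording tableau. Its first $t$ boxes form the shape of the subword of the $t$ smallest letters. Changing one letter of the word modifies this subword by at most one deletion and one insertion, so the same proof applies. \epf

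Propositions \ref{markov} and \ref{stationary} of the Appendix verify (\ref{H}) in the two following settings.

\begin{cor}\label{cormarkov}
For each $n$, let $W$ be a stationary Markov word on $\{1,\dots,m\}$, $m=m(n)$, with stationary law $(p_1,\dots,p_m)$. Assume that $\max_jp_j=O(n^{-1/2})$, that $\sum_jp_j\delta_{p_j\sqrt n}\to\kappa$, and that
$$C^{-1}p_j\le\PP(W_2=j\mid W_1=i)\le Cp_j,\qquad1\le i,j\le m,$$
with $C$ independent of $n$. Then the shapes of the prefixes of $W$ satisfy the conclusion of Theorem~\ref{main}. In particular, the limiting local statistics depend on the transition matrices only through their stationary laws.
\end{cor}

\begin{cor}\label{corstat}
Let $(X_i)_{i\ge1}$ be stationary and ergodic, with a marginal $\mu$ without atoms, and with a finite information rate:
\begin{equation}\label{rate}
\sup_n\frac1n\,D\big((X_1,\dots,X_n)\,\big\|\,\mu^{\otimes n}\big)<\infty.
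\end{equation}
Let $\lambda^n$ be the shape of $X_1\cdots X_n$. There is a set of integers of density one along which, for all finite $A\subset\Z$ and all $R>0$,
\begin{equation}\label{dens1}
\frac1{\sqrt n}\sum_{|x|\le R\sqrt n}\Big|\PP\big(x+A\subset\X(\lambda^n)\big)-S_A\big(\rho_0(x/\sqrt n)\big)\Big|\longrightarrow0.
\end{equation}
Along the same set, for every continuous $g$ with compact support,
\begin{equation}\label{lln}
\frac1{\sqrt n}\sum_xg(x/\sqrt n)\,{\bf 1}\{x+A\subset\X(\lambda^n)\}\stackrel{\PP}{\longrightarrow}\int g(u)\,S_A(\rho_0(u))\,du.
\end{equation}
\end{cor}

\pf Let $d_n$ be the left side of (\ref{dens1}). Theorem~\ref{main}, restricted to $s\ge1/2$, and the continuity of $\rho_0$ give $\sum_{n/2<t\le n}d_t=o(n)$. So the bounded nonnegative sequence $(d_n)$ tends to $0$ in Ces\`aro mean, hence along a set of density one. A diagonal argument gives one set for all $A$ and all integers $R$.

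For (\ref{lln}), average the indicators over $L$ consecutive sites. The first two moments of such an average are sums of probabilities of finite patterns, to which (\ref{dens1}) applies. Under the sine process, the variance of the average tends to $0$ as $L\to\infty$, uniformly in the density, because the kernel decays. Let $n\to\infty$ and then $L\to\infty$. \epf

\begin{remk}\rm
\begin{itemize}
\item[(i)] For a Markov chain, (\ref{rate}) says that $X_1$ and $X_2$ have finite mutual information. For a Gaussian sequence with spectral density $f$, it is Szeg\H o's condition $\int\log f>-\infty$. In all these cases, (\ref{lln}) gives the frequency of each row gap $\lambda_i-\lambda_{i+1}$ in the bulk, and it is the same as for a uniform random permutation.

\item[(ii)] Ergodicity alone is not enough. Repeat each letter of an iid continuous sequence twice, and start at a random parity. The result is stationary and ergodic. However, its shape differs in at most two boxes from a diagram with only even rows, which rules out (\ref{lln}).

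\item[(iii)] Under (\ref{H}), the average over $s$ cannot be removed. For even $n$, the numbers $f^\lambda$ of the diagrams with even rows sum to $(n-1)!!$. So one of these diagrams has probability $(f^\lambda)^2/n!\ge e^{-O(\sqrt n)}$ for iid continuous letters. The word conditioned on this shape satisfies (\ref{H}) with $r=1$, and it does not have sine statistics at $s=1$. This example is not a fixed stationary sequence, and we do not know whether the exceptional set in Corollary~\ref{corstat} can be taken empty.

\item[(iv)] Condition (\ref{atoms}) requires an alphabet of size at least of order $\sqrt n$. Our argument does not cover the range between this regime and the fixed alphabets of \cite{HL} and \cite{HK}.
\end{itemize}
\end{remk}

\section{Appendix}

\begin{prop}\label{markov}
For each $n$, let $W$ be a stationary Markov word with marginal $\mu_n$, whose transition density with respect to $\mu_n$ takes its values in $[1/C,C]$. If $C$ does not depend on $n$, then (\ref{H}) holds.
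\end{prop}

\pf By the Markov property, the mutual information between a window and all the earlier ones is at most $\log C$. By the chain rule, it is therefore enough to show that one shuffled window has relative entropy $o(r)$, uniformly in $n$.

Reveal the letters $W_1,\dots,W_r$ in a uniformly random order. After $j$ steps, condition on the revealed positions and letters. Let $f_i$ be the conditional density of an unrevealed letter $W_i$, and let $g_j$ be the average of the $f_i$ over the unrevealed positions. By the chain rule and convexity, the relative entropy of the shuffled window is at most
$$\sum_{j=0}^{r-1}\E\int g_j\log g_j\,d\mu_n.$$
All multi-step transition densities lie in $[1/C,C]$. Hence $f_i\le C^3$, and each term is at most $3\log C$.

Given the revealed positions, $f_i(x)$ has mean $1$ and depends only on the nearest revealed letter on each side of $i$. By Doeblin's bound, the covariance of $f_i(x)$ and $f_{i'}(x)$ is at most $C^6(1-1/C)^d$. Here $d$ is the distance between the first and the last revealed positions lying between $i$ and $i'$, with $d=0$ if there are none. Let $\eps r\le j\le(1-\eps)r$, and choose $i$ and $i'$ independently among the unrevealed positions. Then $d\to\infty$ in probability as $r\to\infty$, uniformly in $j$. So, uniformly in such $j$ and in $n$,
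$$\E\int g_j\log g_j\,d\mu_n\le\int\E\,(g_j-1)^2\,d\mu_n\longrightarrow0.$$
Letting $\eps\to0$ finishes the proof. \epf

\begin{prop}\label{stationary}
Under the assumptions of Corollary~\ref{corstat}, the word $W=X_1\cdots X_n$ satisfies (\ref{H}) with $\mu_n=\mu$.
\end{prop}

\pf We may assume that $\mu$ is uniform on $[0,1]$. For $K$ a power of $2$, call $\lceil KX_i\rceil$ the label of $X_i$. Let $D_n$ be the relative entropy in (\ref{rate}), and let $D_{n,K}$ be that of the labels with respect to iid uniform labels. Both are superadditive in $n$, and $D_{n,K}\uparrow D_n$ as $K\to\infty$. Hence
$$\lim_n\frac{D_n}n=\sup_n\sup_K\frac{D_{n,K}}n=\lim_K\lim_n\frac{D_{n,K}}n<\infty.$$
Given $\eps>0$, we can thus fix $K$ with $D_n-D_{n,K}\le\eps n$ for large $n$.

The difference $D_n-D_{n,K}$ is the conditional relative entropy of the word given its labels. It is convex in the law and invariant under permutations of the positions, so shuffling does not increase it. It remains to bound the relative entropy of the shuffled labels. Let $N_1,\dots,N_K$ be the label counts in one complete window. Conditioning on the counts in all windows shows that this relative entropy is at most
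$$n\log K-\Big\lfloor\frac nr\Big\rfloor\,\E\log\frac{r!}{N_1!\cdots N_K!}.$$
By the ergodic theorem, $N_j/r\to1/K$ as $r\to\infty$. By Stirling's formula, the last display is then at most $\eps n$ for $r$ large and $n$ large. \epf

\end{document}
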